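\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\mathbf e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Circular pairs for gSQG without sign condition]
{Stability of travelling circular pairs for the generalized surface quasi-geostrophic equation without sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Qin, Zhan and Zou constructed a travelling circular pair for the gSQG equation of order $0<s<1$. They proved its orbital stability under odd perturbations that are non-negative in the upper half-plane. For $1/2<s<1$ we remove the sign condition for all time. We obtain an explicit rate and assume only smallness in $L^1$ and a bound in $L^p$, $p>2/(2s-1)$. For every $0<s<1$, bounded sign-changing perturbations of size $\delta$ in $L^1$ are controlled up to times of order $\delta^{-2-s}$. Non-negative data are controlled for all time, with no bound on the mass or the amplitude. In each case there is a global weak solution satisfying the estimate. Finally, a family of exact rotating solutions shows that the odd symmetry cannot be dropped from stability modulo translations.
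\end{abstract}

\maketitle

\section{Introduction}

Our subject is the generalized surface quasi-geostrophic (gSQG) equation
\begin{equation}\label{eq}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-s}\theta\qquad\text{in }\mathbb R^2\times(0,T),
\end{equation}
with $0<s<1$ and $(a_1,a_2)^\perp=(a_2,-a_1)$. The value $s=1/2$ gives the SQG equation, and $s=1$ would give the Euler equation. Global weak solutions are known to exist \cite{R,M,CCCGW}, but Yudovich's theory does not carry over. The velocity of a bounded scalar is in general only H\"older continuous if $s>1/2$, and may be unbounded if $s\le1/2$.

A solution that is odd in $x_2$ will be identified with its restriction to $\Pi=\{x_2>0\}$. Write the Riesz kernel as $\Gamma(|x|^2)$, where $\Gamma(\tau)=c_s\tau^{s-1}$. The Green function, stream function and energy on $\Pi$ are
\begin{gather*}
G(x,y)=\Gamma(|x-y|^2)-\Gamma(|x-y|^2+4x_2y_2),\\
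\G f(x)=\int_\Pi G(x,y)f(y)\,dy,\qquad E(f)=\frac12\int_\Pi f\,\G f\,dx .
\end{gather*}
We set $u[f]=\nabla^\perp\G f$ and denote horizontal translates by $f^c=f(\cdot-c\e_1)$.

Cao, Qin, Zhan and Zou \cite{CQZZ} found a counterpart $\omega_L$ of the Chaplygin--Lamb dipole for every $0<s<1$. We normalize its radius and its speed to be $1$, so that $\omega_L(x-t\e_1)$ solves \eqref{eq}. Put $D=\Pi\cap B_1(0)$ and $\Psi=\G\omega_L$. Then
\begin{equation}\label{pair}
\Psi=x_2U(|x|),\qquad \omega_L=\lambda(\Psi-x_2)_+=x_2\rho(|x|),\qquad \rho=\lambda(U-1)_+
\end{equation}
in $\Pi$. Here $\lambda>0$, $U$ is non-increasing, $\rho>0$ exactly on $[0,1)$, $\Psi$ is $C^1$ and $\omega_L$ is Lipschitz. See \cite[Theorem 1.1 and the proofs of Lemmas 3.3, 3.4]{CQZZ}, and \cite{CGHMV} for the radial profile. These are the only facts from \cite{CQZZ} that we use.

The stability theorem of \cite{CQZZ} concerns data that are non-negative in $\Pi$, bounded in $L^1$, and also bounded in $L^\infty$ if $s\le1/2$. It says that closeness to the translates of $\omega_L$ in the norm $\|f\|_2+\|x_2f\|_1$ persists, provided that a solution obeying the conservation laws exists. It gives no rate. The stability of some other gSQG pairs was obtained by a similar variational method in \cite{CLQ}.

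More is known for the Euler equation. The stability of the Lamb dipole under the sign condition is due to Abe and Choi \cite{AC}; see also \cite{BNL}. Abe, Choi and Jeong \cite{ACJ} dispensed with the mass bound, and Li, Song and Zhou \cite{LSZ} made the estimate quantitative. Recently Abe, Choi, Jeong and Qin \cite{ACJQ} removed the sign condition. Their theorem is of $\varepsilon$--$\delta$ type. It assumes bounded vorticity, closeness in the above norm, and smallness of the moment $\int_{|x|>1}|x||\omega_0|\,dx$. Its proof follows the particle trajectories of Yudovich solutions, as does \cite{AJY}. We know of no nonlinear stability theorem for a gSQG pair that allows a change of sign in $\Pi$.

We first specify the solutions. Let $m=\min\{x_2,1\}$, and let $\mathcal X$ be the space with norm $\|f\|_2+\|mf\|_1$. Let $\mathcal T$ be the set of $A\in C_c^2(\overline\Pi)$ that vanish on $\partial\Pi$. Following the usual symmetrization \cite{S}, put
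$$K_A(x,y)=\nabla_x^\perp G(x,y)\cdot\nabla A(x)+\nabla_y^\perp G(x,y)\cdot\nabla A(y).$$

\begin{definition}\label{def}
Let $\theta:[0,T)\to\mathcal X$ be locally bounded, and weakly continuous in $L^2$, with $\theta(0)=\theta_0$. It is a \emph{weak solution} if
$$\int_\Pi(\theta(t)-\theta_0)A\,dx=\frac12\int_0^t\!\!\iint K_A(x,y)\,\theta(\tau,x)\theta(\tau,y)\,dx\,dy\,d\tau,\qquad\forall\,A\in\mathcal T,\ t<T.$$
It is \emph{admissible} if, in addition, $E(\theta(t))\ge E(\theta_0)$ and
\begin{equation}\label{cas}
\int_\Pi\beta(\theta(t))\,dx\le\int_\Pi\beta(\theta_0)\,dx\quad\text{for all convex }\beta\ge0\text{ with }\beta(0)=0.
\end{equation}
A solution with bounded velocity $u$ is \emph{split} if $\theta=f_+-f_-$, where $f_\pm\ge0$ are bounded in $L^1\cap L^2$, are weakly continuous in $L^2$, and satisfy
$$\partial_tf_\pm+\operatorname{div}(uf_\pm)=0,\qquad f_\pm(0)=(\theta_0)_\pm,$$
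with test functions in $C^1_c(\overline\Pi)$.
\end{definition}

By \eqref{cas}, the $L^p$ norms of $\theta$ and of $\theta_\pm$ never exceed their initial values. Classical solutions with enough decay are admissible and split, with $f_\pm=\theta_\pm$. Our main result is the following.

\begin{theorem}\label{main}
Let $1/2<s<1$, $2/(2s-1)<p\le\infty$ and $M>0$. There are $\delta_0=\delta_0(s,p,M)>0$ and $C=C(s)$ with the following property. Let $\theta_0$ be a function on $\Pi$, of arbitrary sign, with
$$\|\theta_0-\omega_L\|_1\le\delta_0,\qquad\|\theta_0\|_p\le M,$$
and put
$$\delta_*^2=\|\theta_0-\omega_L\|_2^2+\|(\theta_0)_-\|_1+\|\theta_0\|_{L^1(\Pi\setminus D)} .$$
Then for every split admissible solution on $[0,T)$, $T\le\infty$, there is a Lipschitz function $z$ such that $|z'-1|\le C\delta_*$ a.e. and
\begin{equation}\label{mainest}
\|\theta(t)-\omega_L^{z(t)}\|_1+\|\theta(t)-\omega_L^{z(t)}\|_2\le C\delta_*,\qquad\forall\,t\in[0,T).
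\end{equation}
\end{theorem}

No moment of $\theta_0$, not even the impulse, has to be finite. For $p=\infty$ we have $\delta_*\le C_M\|\theta_0-\omega_L\|_1^{1/2}$. The exponent $1/2$ in the resulting $L^1$ to $L^2$ estimate cannot be raised, as a small bump of fixed height shows already at $t=0$.

The next two theorems cover the whole range of $s$.

\begin{theorem}\label{long}
Let $0<s<1$ and $M>0$. There is $C=C(s,M)$ such that every admissible solution with $\theta_0\in L^1(\Pi)$ of arbitrary sign and $\|\theta_0\|_\infty\le M$ satisfies
$$\inf_{c\in\mathbb R}\|\theta(t)-\omega_L^c\|_2^2\le C(1+t)^{\frac1{2+s}}\|\theta_0-\omega_L\|_1,\qquad\forall\,t\in[0,T).$$
\end{theorem}

Let $g=(x_2-\Psi)_+$. This weight vanishes on $D$ and satisfies $0\le g\le x_2$.

\begin{theorem}\label{pos}
Let $0<s<1$. There are $\delta_0,C>0$, depending only on $s$, such that the following holds. If $\theta_0\ge0$ in $\Pi$ and $\|\theta_0-\omega_L\|_2^2+\|g\theta_0\|_1\le\delta\le\delta_0$, then every admissible solution satisfies
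\begin{equation}\label{posest}
\inf_{c\in\mathbb R}\big\{\|\theta(t)-\omega_L^c\|_2^2+\|g^c\theta(t)\|_1\big\}\le C\delta,\qquad\forall\,t\in[0,T).
\end{equation}
In particular, if $\theta_0\ge0$ and $\|\theta_0-\omega_L\|_2+\|x_2(\theta_0-\omega_L)\|_1\le\delta\le\delta_0$, then
$$\inf_{c\in\mathbb R}\big\{\|\theta(t)-\omega_L^c\|_2+\|x_2(\theta(t)-\omega_L^c)\|_1\big\}\le C\delta^{1/2}.$$
\end{theorem}

Of \eqref{cas}, the proof of Theorem \ref{pos} uses only $\theta(t)\ge0$ and $\|\theta(t)\|_2\le\|\theta_0\|_2$. It therefore gives the stability theorem of \cite{CQZZ} with a rate, and without the $L^1$ and $L^\infty$ bounds. Existence need not be assumed either.

\begin{theorem}\label{exist}
Each datum of Theorem \ref{main} has a split admissible solution with $T=\infty$. Each datum of Theorem \ref{long} or Theorem \ref{pos} has a weak solution with $T=\infty$ that satisfies the conclusion of that theorem.
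\end{theorem}

The remaining hypothesis, odd symmetry, is necessary even if all translations of the plane are allowed. In the next statement $\omega_L=x_2\rho(|x|)$ on all of $\mathbb R^2$.

\begin{theorem}\label{rot}
Let $0<s<1$, $a>0$ and $\omega_*(x)=\int_{|x|}^\infty\tau\rho(\tau)\,d\tau$. Let $O_\tau$ be the counterclockwise rotation by the angle $\tau$ about $(0,1/a)$. Then
$$\theta(t,x)=(\omega_L+a\omega_*)(O_{-at}x)$$
is a Lipschitz solution of \eqref{eq} supported in a moving unit disk. There is $d_0=d_0(s)>0$ such that for all small $a$,
$$\inf_{y\in\mathbb R^2}\|\theta(\pi/a)-\omega_L(\cdot-y)\|_{L^2(\mathbb R^2)}\ge d_0 .$$
\end{theorem}

For the Euler equation, dipoles moving along circles go back to Chaplygin \cite{Ch} and to Flierl, Stern and Whitehead \cite{FSW}.

\begin{remark}
One would like Theorem \ref{main} for all $0<s<1$. We have neither proved nor disproved this: for $s\le1/2$, which includes SQG, we do not know whether the growing factor in Theorem \ref{long} can be removed. The restriction comes from scaling. The pair $\ell^{1-2s}\omega_L(x/\ell)$ has speed $1$, and its $L^p$ norm is of order $\ell^{1-2s+2/p}$. So a perturbation that is small in $L^1$ and bounded in $L^p$ can keep up with the main pair unless $2s-1>2/p$. We also leave open whether, without symmetry, the pair is stable modulo rotations as well as translations.
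\end{remark}

The proofs have two parts. The first is a coercivity estimate, which reduces stability to a one-sided bound for a truncated impulse. The use of a functional that is quadratic in the core and linear outside it comes from \cite{LSZ}, and the use of the scaling direction from Weinstein \cite{W}. The spectrum is not explicit for $s<1$, and we compare its angular sectors by Chebyshev's integral inequality.

The second part bounds the truncated impulse. As in \cite{AJY,ACJQ}, the reason for the bound is that the pair leaves distant fluid behind. We express this by monotonicity formulas in the spirit of Martel and Merle \cite{MM}. They need no trajectories. A cut-off in both coordinates makes moment conditions unnecessary.

Section 2 collects basic estimates, and Section 3 proves coercivity. The three stability theorems are proved in Section 4, Theorem \ref{exist} in Section 5, and Theorem \ref{rot} in Section 6.

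From now on $\omega=\omega_L$. Norms, integrals and the $L^2$ product $\ip\cdot\cdot$ refer to $\Pi$, and $|\Omega|$ is the measure of $\Omega$. Constants depend only on $s$ unless stated otherwise. We fix $\zeta\in C_c^\infty(\mathbb R^2;[0,1])$ equal to $1$ near the origin.

\section{Basic estimates}

We begin with the kernels. Set
$$S_A(x,y)=\frac{|\nabla A(x)-\nabla A(y)|}{|x-y|}+\frac{|\partial_1A(x)|}{x_2}+\frac{|\partial_1A(y)|}{y_2}.$$
For $A\in\mathcal T$ we have $S_A\le3\|\nabla^2A\|_\infty$.

\begin{lemma}\label{ker}
Let $x,y\in\Pi$, $d=|x-y|>0$ and $0<\eta\le1$. Then
\begin{gather}
0<G\le C\min\{d^{2s-2},\ x_2d^{2s-3},\ x_2y_2d^{2s-4}\},\qquad|\nabla_xG|\le Cd^{2s-3},\label{G1}\\
G\le C_\eta\,m(x)m(y)\,d^{2s-2}\quad\text{if }d\ge\eta,\label{G2}\\
|\partial_{x_1}G|\le4G/d,\qquad|K_A|\le4GS_A.\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
Put $\bar d^2=d^2+4x_2y_2$, so that $G=\int_{d^2}^{\bar d^2}|\Gamma'|\,d\tau$. This gives the first and third bounds for $G$. The second follows from the first if $d\le x_2$. Otherwise $y_2\le2d$, and it follows from the third. The gradient bound holds because $\bar d=|x-(y_1,-y_2)|\ge d$.

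If $x_2,y_2\ge1$, then \eqref{G2} is the first bound. If, say, $x_2\le1$, then $y_2\le(1+d)m(y)$ and we use the third.

Let $J=\Gamma'(d^2)-\Gamma'(\bar d^2)$. Differentiation gives $\partial_{x_1}G=2J(x_1-y_1)$ and
\begin{equation}\label{KA}
K_A=2J\,(x-y)^\perp\cdot(\nabla A(x)-\nabla A(y))-4\Gamma'(\bar d^2)\big(y_2\partial_1A(x)+x_2\partial_1A(y)\big).
\end{equation}
Since $\tau\Gamma''=(2-s)|\Gamma'|$, we have $|J|\le2G/d^2$. Since $|\Gamma'|$ decreases, $4x_2y_2|\Gamma'(\bar d^2)|\le G$. These two bounds give \eqref{G3}.
\end{proof}

In particular the energy is finite on $\mathcal X$ for every $0<s<1$.

\begin{lemma}\label{en}
For $f\in\mathcal X$ and $0<\eta\le1$,
\begin{gather*}
\iint_{|x-y|<\eta}G\,|f(x)||f(y)|\le C\eta^{2s}\|f\|_2^2,\\
\iint_{|x-y|\ge\eta}G\,|f(x)||f(y)|\le C_\eta\|mf\|_1^2 .
\end{gather*}
The quadratic form $E$ is non-negative on $\mathcal X$.
\end{lemma}

\begin{proof}
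The first bound follows from \eqref{G1} and Young's inequality, and the second from \eqref{G2}. If $f$ has bounded support, $E(f)$ is a positive multiple of the Riesz energy of its odd extension. Such $f$ are dense in $\mathcal X$.
\end{proof}

With Section 5 in mind, we work in a slightly larger class. An \emph{approximate solution with defect $\delta_E\ge0$} is a locally bounded path in $\mathcal X$ that satisfies \eqref{cas}, $E(\theta(t))\ge E(\theta_0)-\delta_E$, and
\begin{equation}\label{app}
|\ip{\theta(t)-\theta(t')}A|\le2\int_{t'}^t\!\!\iint GS_A\,|\theta(\tau,x)||\theta(\tau,y)|\,dx\,dy\,d\tau
\end{equation}
for all $A\in\mathcal T$ and $t'<t$. By \eqref{G3}, admissible solutions belong to this class with $\delta_E=0$. For such a path, put $h_0=\theta_0-\omega$ and
\begin{equation}\label{X}
X(t)^2=\inf_c\|\theta(t)-\omega^c\|_2^2+\big(\|\theta_0\|_2^2-\|\theta(t)\|_2^2\big).
\end{equation}
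Both terms are non-negative, and $X(0)\le\|h_0\|_2$.

\begin{lemma}\label{cont}
The function $X$ is continuous. There is $\varepsilon_1>0$ such that the following hold if $\|h_0\|_2\le\varepsilon_1$ and $X\le\varepsilon_1$ on $[0,t_1]$.
\begin{itemize}
\item[(i)] The infimum in \eqref{X} is attained at some $q(t)$. For any choice of minimizers, $|q(0)|\le1/4$, and $|q(t)-q(t')|\le1/4$ whenever $|t-t'|\le\tau_0$. Here $\tau_0>0$ depends only on $s$ and on a bound for $\theta$ in $\mathcal X$.
\item[(ii)] If $\theta_0\in L^1$, then $h(t):=\theta(t)-\omega^{q(t)}$ satisfies $\|h(t)\|_1\le\|h_0\|_1+CX(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{app} and Lemma \ref{en}, $t\mapsto\ip{\theta(t)}{A^c}$ is locally Lipschitz, uniformly in $c$. Since $\mathcal T$ is dense in $L^2$, the functions $t\mapsto\ip{\theta(t)}{\omega^c}$ are equicontinuous. Hence
$$X(t)^2=\|\theta_0\|_2^2+\|\omega\|_2^2-2\sup_c\ip{\theta(t)}{\omega^c}$$
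is continuous. For small $X$ the supremum is positive. It is then attained, because the product tends to $0$ as $|c|\to\infty$.

With $q=q(t)$ and $q'=q(t')$ we have
$$\|\omega^q-\omega^{q'}\|_2^2=2\ip{\omega^q-\omega^{q'}}{\omega^q}\le4\varepsilon_1\|\omega\|_2+2|\ip{\theta(t)-\theta(t')}{\omega^q}|.$$
Also $\|\omega^{q(0)}-\omega\|_2\le2\varepsilon_1$. As $\inf_{|c|\ge1/4}\|\omega^c-\omega\|_2>0$, (i) follows.

For (ii), let $D^q=D+q\e_1$. From $\|\theta(t)\|_1\le\|\omega\|_1+\|h_0\|_1$ we get $\int_{\Pi\setminus D^q}|\theta|\le\|h_0\|_1+\int_{D^q}|h|$. Finally $\int_{D^q}|h|\le CX$.
\end{proof}

\section{Coercivity of the energy functional}

This section studies $\frac1{2\lambda}\|f\|_2^2-E(f)$ near $\omega$. Its second variation is
$$Q(h)=\lambda^{-1}\|h\|_2^2-\ip h{\G h}.$$
Functions in $L^2(D)$ are extended by zero.

\begin{lemma}\label{spec}
The function $U$ is strictly decreasing. There is $c_1>0$ such that $Q(h)\ge c_1\|h\|_2^2$ for all $h\in L^2(D)$ with $\ip h{x_2}=\ip h{\partial_1\omega}=0$.
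\end{lemma}

\begin{proof}
We use polar coordinates $(r,\vartheta)$ and the formula $\Gamma(\tau)=C\int_0^\infty\sigma^{-s}e^{-\sigma\tau}d\sigma$. For $f$ supported in $[0,1]$, the operator $(-\Delta)^{-s}$ sends $f(r)e^{in\vartheta}$ to $(T_nf)(r)e^{in\vartheta}$, where
$$T_nf(r)=\int_0^1k_n(r,\tau)f(\tau)\,\tau\,d\tau,\qquad k_n(r,\tau)=C\int_0^\infty\sigma^{-s}e^{-\sigma(r^2+\tau^2)}I_n(2\sigma r\tau)\,d\sigma .$$
The modified Bessel functions satisfy $I_n>I_{n+1}>0$ on $(0,\infty)$ \cite[\S10.37]{DLMF}. Hence $k_n>k_{n+1}>0$ a.e. Each $T_n$ is compact and self-adjoint on $L^2((0,1),r\,dr)$, whose product we write as $(\cdot,\cdot)$. For $h=\sum_{n\ge1}h_n(r)\sin n\vartheta$,
$$Q(h)=\frac\pi2\sum_{n\ge1}\big[\lambda^{-1}(h_n,h_n)-(h_n,T_nh_n)\big].$$

\emph{The sector $n=2$.} We have $\partial_1\omega=-\frac12\phi(r)\sin2\vartheta$, where $\phi=-r\rho'\ge0$ and $\phi\not\equiv0$. The identity $\partial_1\Psi=\G\partial_1\omega$ reads $-rU'=T_2\phi$ on $(0,\infty)$. So $U'<0$, and $T_2\phi=\lambda^{-1}\phi$ on $(0,1)$. Since $k_2>0$, the largest eigenvalue of $T_2$ is simple and has a positive eigenfunction, which cannot be orthogonal to $\phi$. That eigenvalue is therefore $\lambda^{-1}$. The condition $\ip h{\partial_1\omega}=0$ means $(h_2,\phi)=0$. So the term $n=2$ is positive unless $h_2=0$.

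\emph{The sectors $n\ge3$.} For $f\ne0$ we have $(f,T_nf)<(|f|,T_2|f|)\le\lambda^{-1}(f,f)$.

\emph{The sector $n=1$.} Let $f=h_1\neq0$. The condition $\ip h{x_2}=0$ means $\int_0^1fr^2dr=0$. Hence $v(r)=r^{-2}\int_0^rf(\tau)\tau^2d\tau$ vanishes for $r\ge1$. It is bounded, by the Cauchy--Schwarz inequality. The function $V=v(r)e^{2i\vartheta}$ satisfies
$$(\partial_1-i\partial_2)V=(v'+2v/r)e^{i\vartheta}=f(r)e^{i\vartheta}$$
in the sense of distributions on $\mathbb R^2$. Let $d\nu=|\widehat V(\xi)|^2d\xi$. Then
$$\frac{(f,T_1f)}{(f,f)}=\frac{\int|\xi|^{2-2s}d\nu}{\int|\xi|^2d\nu}<\frac{\int|\xi|^{-2s}d\nu}{\int d\nu}=\frac{(v,T_2v)}{(v,v)}\le\frac1\lambda .$$
The strict inequality is obtained by expanding
$$\iint(|\xi|^2-|\xi'|^2)(|\xi|^{-2s}-|\xi'|^{-2s})\,d\nu(\xi)\,d\nu(\xi')<0.$$

Thus $Q(h)>0$ for all $h\ne0$ in the given closed subspace. As $\G$ is compact on $L^2(D)$, the lower bound is uniform.
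\end{proof}

Next we replace the impulse constraint and allow $h$ to be non-zero outside $D$. Put $N(h)=\int\min\{g,1\}|h|\,dx$.

\begin{lemma}\label{coer}
There is $c_2>0$ such that every $h\in\mathcal X$ with $\ip h{\partial_1\omega}=0$ satisfies
$$Q(h)\ge c_2\|h\|_2^2-C\ip h\omega^2-CN(h)^2 .$$
\end{lemma}

\begin{proof}
Let $L=\lambda^{-1}-1_D\G$ on $L^2(D)$. By \eqref{pair}, $L\omega=-x_2$. Scaling gives $\G(x\cdot\nabla\omega)=x\cdot\nabla\Psi-2s\Psi$, so that $L(x\cdot\nabla\omega)=2s\Psi-x_2$. Hence $w=x\cdot\nabla\omega+(2s-1)\omega$ satisfies
$$Lw=\frac{2s}\lambda\omega,\qquad Q(w)=\frac{4s(s-1)}\lambda\|\omega\|_2^2<0,\qquad\ip w{x_2}=(2s-4)\ip\omega{x_2}\ne0 .$$
Both $w$ and $\omega$ are orthogonal to $\partial_1\omega$, by parity in $x_1$.

Let $f\in L^2(D)$ be orthogonal to $\omega$ and $\partial_1\omega$, and choose $\tau$ with $\ip{f+\tau w}{x_2}=0$. Since $\ip f{Lw}=0$, Lemma \ref{spec} gives
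$$Q(f)=Q(f+\tau w)+\tau^2|Q(w)|\ge c_1\|f+\tau w\|_2^2+\tau^2|Q(w)|\ge c\|f\|_2^2$$
with $c>0$.

Now write $h=h_i+h_e$, where $h_i=h1_D$. Splitting off the component of $h_i$ along $\omega$ and decreasing $c$, we get $Q(h_i)\ge2c\|h_i\|_2^2-C\ip h\omega^2$. The Cauchy--Schwarz inequality for $E$ gives $2|\ip{h_i}{\G h_e}|\le c\|h_i\|_2^2+CE(h_e)$. Therefore
$$Q(h)\ge c\|h_i\|_2^2+\lambda^{-1}\|h_e\|_2^2-C\ip h\omega^2-CE(h_e).$$
For $|x|\ge1+\eta$ we have $g\ge(1-U(1+\eta))x_2$, with $U(1+\eta)<1$. So
$$\|mh_e\|_1\le C\eta^{1/2}\|h_e\|_2+C_\eta N(h),\qquad 0<\eta\le1.$$
Together with Lemma \ref{en}, this shows that $E(h_e)\le\epsilon\|h_e\|_2^2+C_\epsilon N(h)^2$ for every $\epsilon>0$. A small $\epsilon$ gives the claim.
\end{proof}

Define
$$\Phi=\min\{x_2,\Psi\}=x_2-g .$$
By \eqref{G1}, $U(r)\le Cr^{2s-4}$ for $r\ge2$. Hence $\Phi\in L^2\cap L^\infty$. All three stability theorems rest on the next inequality.

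\begin{lemma}\label{key}
After decreasing $\varepsilon_1$, there is $c_0>0$ with the following property. If $\theta$ is an approximate solution with $\|h_0\|_2\le\varepsilon_1$ and $X(t)\le\varepsilon_1$, then
\begin{equation}\label{keyest}
c_0X(t)^2\le P(t)+C\|h_0\|_2^2+CN(t)^2+\delta_E,
\end{equation}
where
$$P(t)=\ip{\Phi^{q(t)}}{\theta(t)}-\ip\Phi{\theta_0},\qquad N(t)=\int\min\{g^{q(t)},1\}|\theta(t)|\,dx .$$
\end{lemma}

\begin{proof}
Let $F(f)=\frac1{2\lambda}\|f\|_2^2-E(f)$. Since $\omega/\lambda-\Psi=-\Phi$,
$$F(\omega+f)=F(\omega)-\ip\Phi f+\tfrac12Q(f),\qquad f\in\mathcal X.$$
Apply this to $h_0$ and to $\tilde h=\theta(t,\cdot+q(t)\e_1)-\omega$, and subtract. The energy inequality yields
$$\frac12Q(\tilde h)+\frac1{2\lambda}\big(\|\theta_0\|_2^2-\|\theta(t)\|_2^2\big)\le P(t)+\frac1{2\lambda}\|h_0\|_2^2+\delta_E .$$
The minimality of $q(t)$ gives $\ip{\tilde h}{\partial_1\omega}=0$. Moreover $2\ip{\tilde h}\omega=\|\theta_0\|_2^2-\|\omega\|_2^2-X^2$, so $\ip{\tilde h}\omega^2\le C(\|h_0\|_2^2+X^4)$. We apply Lemma \ref{coer} and absorb the term $CX^4$.
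\end{proof}

\section{Orbital stability}

In view of Lemma \ref{key}, we have to bound $P$ from above and to control $N$.

\subsection{The range $1/2<s<1$}

Put
$$\mu(t)=\int_{\Pi\setminus D^{q(t)}}|\theta(t)|\,dx,\qquad\mu_0=\int_{\Pi\setminus D}|\theta_0|\,dx,\qquad\mu_-=\|(\theta_0)_-\|_1 .$$
Clearly $N\le\mu$. The bound of Lemma \ref{cont}(ii) is too weak to absorb $N^2$ in \eqref{keyest}, so we improve it first.

\begin{lemma}\label{mass}
For each $\eta>0$ there is $\varepsilon_\eta>0$ such that every admissible solution with $\theta_0\in L^1$ satisfies $\mu(t)\le\mu_0+\eta X(t)$ whenever $X(t)\le\varepsilon_\eta$.
\end{lemma}

\begin{proof}
We may assume $X=X(t)>0$. For $a>0$ let $\gamma(\tau)=\int_0^{|\tau|}(a-\sigma)_+d\sigma$. Then
$$a|\tau|-\tau^2/2\le\gamma(\tau)\le\min\{a|\tau|,a^2/2\},$$
and $\gamma(\tau)=a^2/2$ for $|\tau|\ge a$. The function $\tau^2/2+\gamma(\tau)$ is convex, so \eqref{cas} gives
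$$\int\gamma(\theta(t))\,dx\le\frac{a^2}2|D|+a\mu_0+\frac12\big(\|\theta_0\|_2^2-\|\theta(t)\|_2^2\big).$$
At a point of $D^q$ where $|\theta|<a$, either $\omega^q<2a$ or $|h|>a$. Outside $D^q$ we have $\theta=h$. Hence
$$\int\gamma(\theta(t))\,dx\ge\frac{a^2}2\big(|D|-|\{0<\omega<2a\}|\big)+a\mu(t)-\frac12\|h\|_2^2 .$$
Comparing the two bounds, we find
$$\mu(t)\le\mu_0+\frac a2|\{0<\omega<2a\}|+\frac{X^2}{2a}.$$
Take $a=X/\eta$. The measure on the right is at most $\eta^2$ once $X$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We shall choose $R\ge6$ large, depending on $s$, then $\varepsilon\le\varepsilon_1$ small, and finally $\delta_0\le\varepsilon$ small. Since $p>2$, interpolation shows that $\delta_*\to0$ as $\delta_0\to0$. So we may assume $\|h_0\|_2\le\delta_*<\varepsilon\le1$. Suppose that $X\le\varepsilon$ on $[0,t_1]$. All estimates below refer to this interval.

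\emph{Step 1. The velocity.} Let $\kappa(t)=\sup_x\int|x-y|^{2s-3}|h(t,y)|\,dy$. For every $r>0$, H\"older's inequality gives
$$\kappa\le C_p\,r^{2s-1-2/p}\|h\|_p+r^{2s-3}\|h\|_1 .$$
Here $2s-1-2/p>0$ and $\|h\|_p\le M+\|\omega\|_p$. Also $\|h\|_1\le C\varepsilon$ by Lemma \ref{cont}. So $\kappa$ is as small as we like if $\varepsilon$ is small in terms of $s,p,M$. By \eqref{G1},
\begin{equation}\label{vel}
|u[h]|\le C\kappa,\qquad\G|h|(x)\le C\kappa\,x_2 .
\end{equation}
In particular $|u|\le C$.

\emph{Step 2. The moving frame.} Take $A_0\in\mathcal T$ equal to $x_1x_2$ on $\Pi\cap B_3(0)$. Put $Z(t,c)=\ip{\theta(t)}{A_0^c}$ and $I_L=\ip\omega{x_2}>0$. For $|c-q(t)|\le1$,
$$Z=(q(t)-c)I_L+O(X),\qquad\partial_cZ=-I_L+O(X).$$
So $Z(t,\cdot)$ has exactly one zero $z(t)$ in this interval, and $|z-q|\le CX\le1/4$. If $|t-t'|\le\tau_0$, then $|z(t')-q(t)|\le1/2$ by Lemma \ref{cont}. Consequently
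$$\tfrac12I_L|z(t')-z(t)|\le|Z(t,z(t'))-Z(t',z(t'))|\le C|t-t'|,$$
and $z$ is Lipschitz. Note also that $|z(0)|\le1/2$.

Let $v=u-z'\e_1$. Since $u$ is bounded and $f_\pm$ are integrable, mollification and truncation of the test function give
\begin{equation}\label{tr}
\ip{f_\pm(t)}{A^{z(t)}}-\ip{f_\pm(0)}{A^{z(0)}}=\int_0^t\!\!\int f_\pm\,v\cdot\nabla A^{z(\tau)}\,dx\,d\tau
\end{equation}
for every bounded Lipschitz $A$ on $\overline\Pi$. The choice $A=1$ shows that $\|f_-(t)\|_1=\mu_-$. The choice $A=A_0$ gives $\int\theta\,v\cdot\nabla A_0^z=0$ for a.e.\ $t$. As $\omega$ travels with speed $1$, we also have $\int\omega^q(u[\omega^q]-\e_1)\cdot\nabla A_0^z=0$. Therefore
$$(z'-1)\int\theta\,\partial_1A_0^z=\int h\,(u-\e_1)\cdot\nabla A_0^z+\int\omega^q\,u[h]\cdot\nabla A_0^z .$$
The integral on the left is at least $I_L/2$. Since $|x|^{2s-3}$ is locally integrable, $\|u[h]\|_{L^1(D^q)}\le C\|h\|_1$. It follows that
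\begin{equation}\label{speed}
|z'-1|\le C\|h\|_1\le C(\|h_0\|_1+X).
\end{equation}

In Steps 3 and 4 we place the origin, at each time, at $z(t)\e_1$. Write $|x|_\infty=\max\{|x_1|,x_2\}$. We have $|u[\omega^q]|\le C|x|^{2s-3}$ for $|x|\ge2$. So by \eqref{vel} and \eqref{speed}, for large $R$ and small $\varepsilon$,
\begin{equation}\label{far}
|z'-1|\le\tfrac14,\qquad\text{and}\qquad\theta=h,\quad|u|\le\tfrac1{12}\quad\text{on }\{|x|_\infty>R/3\}.
\end{equation}

\emph{Step 3. Two monotonicity formulas.} Let $\sigma(x)=R^2|x|_\infty^{-3}$ for $|x|_\infty>R$, and $\sigma=0$ otherwise. Divide $\{|x|_\infty>R\}$ into the rear sector $\Omega_-=\{|x|_\infty=-x_1>R\}$ and the rest $\Omega_+$. We claim that
\begin{equation}\label{mor}
\int_0^t\!\!\int_{\Omega_+}x_2\sigma\,(f_++f_-)\le18R\mu_0,\qquad\int_0^t\!\!\int_{\Omega_-}x_2\sigma f_-\le18R\mu_- .
\end{equation}

Put $\ell_\pm=2x_2\pm x_1$. Let $\alpha(\tau)=1-R/\tau$ for $\tau>R$, and $\alpha=0$ otherwise. Where $\ell_\pm>R$ we have $|x|_\infty>R/3$, and so $\pm v\cdot\nabla\ell_\pm\le-1/2$ by \eqref{far}. At time $0$, the function $\alpha(\ell_+)$ vanishes on the original half-disk $D$. Since $0\le\alpha\le1$, \eqref{tr} with $A=\alpha(\ell_\pm)$ gives
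$$\int_0^t\!\!\int\alpha'(\ell_+)(f_++f_-)\le2\mu_0,\qquad\int_0^t\!\!\int\alpha'(\ell_-)f_-\le2\|f_-(t)\|_1=2\mu_- .$$
On $\Omega_\pm$ we have $|x|_\infty\le\ell_\pm\le3|x|_\infty$. Hence $x_2\sigma\le R^2|x|_\infty^{-2}\le9R\alpha'(\ell_\pm)$ there, which proves \eqref{mor}.

Estimate \eqref{mor} says nothing about $f_+$ in $\Omega_-$, which includes the fluid shed by the pair. That part will appear with a favourable sign.

\emph{Step 4. The truncated impulse.} Let
$$\chi=\min\{1,R^2|x|_\infty^{-2}\},\qquad b=x_2\chi .$$
Then $b$ is Lipschitz, $0\le b\le R$ and $|\nabla\chi|=2\sigma$ a.e. By \eqref{tr},
\begin{equation}\label{db}
\frac d{dt}\int b\,\theta=\int\theta\,x_2\,v\cdot\nabla\chi+\int\theta\,\chi\,u_2 .
\end{equation}
The kernel $\partial_{x_1}G$ is antisymmetric in $(x,y)$. So \eqref{G3} gives
\begin{align*}
\Big|\int\theta\chi u_2\Big|&=\frac12\Big|\iint(\chi(x)-\chi(y))\,\partial_{x_1}G\;\theta(x)\theta(y)\Big|\\
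&\le4\int_{|x|_\infty>R}|\theta(x)|\int_{|y|_\infty<|x|_\infty}G\,\frac{\chi(y)-\chi(x)}{|x-y|}\,|\theta(y)|\,dy\,dx .
\end{align*}
We divide the inner integral into two parts.

If $|y|_\infty\ge|x|_\infty/2$, then $\theta(y)=h(y)$ and $\chi(y)-\chi(x)\le16\sigma(x)|x-y|$. By \eqref{vel}, this part is at most $C\kappa\,x_2\sigma(x)$.

If $|y|_\infty<|x|_\infty/2$, then $|x-y|\ge|x|_\infty/2$. By \eqref{G1}, this part is at most
$$Cx_2|x|_\infty^{2s-5}\int b|\theta|\le CR\,x_2|x|_\infty^{2s-5}\le CR^{2s-3}x_2\sigma(x).$$

For large $R$ and small $\varepsilon$ we conclude that
$$\Big|\int\theta\chi u_2\Big|\le\int x_2\sigma\,(f_++f_-).$$

In $\Omega_-$ we have $\nabla\chi=2\sigma\e_1$, and so $-4\sigma\le v\cdot\nabla\chi\le-\sigma$ by \eqref{far}. In $\Omega_+$ we have $|v\cdot\nabla\chi|\le4\sigma$. The total contribution of $f_+1_{\Omega_-}$ to our bound for \eqref{db} is therefore non-positive, and
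$$\frac d{dt}\int b\,\theta\le5\int_{\Omega_+}x_2\sigma\,(f_++f_-)+5\int_{\Omega_-}x_2\sigma f_- .$$
We integrate, use \eqref{mor}, and return to the fixed coordinates:
\begin{equation}\label{imp}
\ip{b^{z(t)}}{\theta(t)}-\ip{b^{z(0)}}{\theta_0}\le90R(\mu_0+\mu_-).
\end{equation}

\emph{Step 5. Conclusion.} Recall that $U(r)\le Cr^{-2}$ for $r\ge2$ and that $|z-q|\le1/4$. For large $R$ this gives $0\le b^{z(t)}-\Phi^{q(t)}\le R$. Hence
$$\ip{\Phi^{q(t)}}{\theta(t)}\le\ip{b^{z(t)}}{\theta(t)}+R\mu_- .$$
The bounded function $b^{z(0)}-\Phi$ vanishes on $D$, so $\ip{b^{z(0)}-\Phi}{\theta_0}\le C\mu_0$. With \eqref{imp}, and with $R$ now fixed, we obtain $P(t)\le C(\mu_0+\mu_-)$. Lemmas \ref{key} and \ref{mass} then give
$$c_0X^2\le C\delta_*^2+C(\mu_0+\eta X)^2 ,$$
provided that $\varepsilon\le\varepsilon_\eta$. For a small $\eta=\eta(s)$ this yields $X\le C\delta_*$ on $[0,t_1]$, with $C=C(s)$.

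Choose $\delta_0$ so that $C\delta_*<\varepsilon$. Since $X$ is continuous and $X(0)<\varepsilon$, the bound $X\le C\delta_*$ holds on all of $[0,T)$. Finally, $\|h_0\|_1\le C\|h_0\|_2+\mu_0\le C\delta_*$. The theorem now follows from Lemma \ref{cont}(ii), \eqref{speed}, the bound $|z-q|\le CX$ and the Lipschitz continuity of $\omega$.
\end{proof}

\subsection{The range $0<s<1$}

We prove the other two stability theorems for approximate solutions with defect $\delta_E\le\delta$. It suffices to treat $\delta>0$.

\begin{proof}[Proof of Theorem \ref{long}]
Let $\delta\ge\|h_0\|_1$. Constants may depend on $M$ here, so $\|h_0\|_2^2\le C\delta$. Fix $t_*<T$ and put
$$H=\Lambda(1+t_*)^{1/(2+s)},$$
where $\Lambda\ge4+4\|\Phi\|_\infty$ is a large constant. We have to bound the squared distance at time $t_*$ by $CH\delta$. It is always at most $2\|\theta_0\|_2^2+2\|\omega\|_2^2\le C(1+\delta)$. So we may assume that $H\delta$ is below a small constant.

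Let $b_0$ be smooth and non-decreasing, with $b_0(\tau)=\tau$ for $\tau\le1$ and $b_0(\tau)=2$ for $\tau\ge3$. Put $b=Hb_0(x_2/H)$. Then
$$\min\{g^q,1\}\le b-\Phi^q\le2H\quad\text{in }\Pi,\qquad b-\Phi^q\ge H/4\quad\text{for }x_2>H/2,$$
and $b=\Phi$ on $D$. Define
$$B(t)=\ip b{\theta(t)-\theta_0},\qquad Y(t)=\int(b-\Phi^{q(t)})|\theta(t)|\,dx .$$
Since $\|\theta_-(t)\|_1\le\delta$ and $\|\theta_0\|_{L^1(\Pi\setminus D)}\le\delta$, we have $P\le B-Y+6H\delta$. Also $N\le Y$, and $N\le\delta+CX$ by Lemma \ref{cont}(ii). So the term $CN^2$ in \eqref{keyest} is at most $Y/2$ when $\delta$ and $X$ are small. We obtain $\varepsilon_2>0$ such that
\begin{equation}\label{XY}
X^2+Y\le C_1H\delta\qquad\text{as long as }X\le\varepsilon_2\text{ and }|B|\le H\delta .
\end{equation}
We may assume $C_1H\delta\le\min\{1,\varepsilon_2^2/4\}$.

Apply \eqref{app} to $b\,\zeta(\cdot/r)$ and let $r\to\infty$. This shows that $B$ is Lipschitz, with
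$$|B'|\le4\iint_{x_2>H}G\,\frac{|b'(x_2)-b'(y_2)|}{|x-y|}\,|\theta(x)||\theta(y)| .$$
Let $k=|\theta|1_{\{x_2>H/2\}}$, so that $\|k\|_1\le4Y/H$. Splitting the kernel at the distance $\|k\|_1^{1/2}$ gives $\|\G k\|_\infty\le C\|k\|_1^s$. So the region $y_2>H/2$ contributes at most
$$CH^{-1}\ip k{\G k}\le CH^{-2-s}Y^{1+s}.$$
In the region $y_2\le H/2$ we have $|x-y|\ge x_2/2$, and so $G/|x-y|\le Cy_2H^{2s-4}$. Moreover $\int_{y_2\le H/2}y_2|\theta|\le Y+\|\Phi\|_2\|\theta\|_2$. This region contributes at most $CH^{2s-5}Y(1+Y)$.

Since $5-2s>2+s$, we find $|B'|\le C_2H^{-2-s}H\delta$ as long as the conditions in \eqref{XY} hold. The constants $C_1,C_2$ do not depend on $\Lambda$. If $\Lambda^{2+s}\ge2C_2$, these conditions improve on $[0,t_*]$ to $X\le\varepsilon_2/2$ and $|B|\le H\delta/2$. They hold at $t=0$, and $X$ and $B$ are continuous. Hence they hold on $[0,t_*]$, and $X(t_*)^2\le C_1H\delta$.
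\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
By \eqref{cas}, $\theta(t)\ge0$. The initial impulse is finite, since $x_2=g+\Phi$. The second derivatives of $x_2\zeta(x/r)$ are $O(1/r)$. So \eqref{app} and Fatou's lemma give $\ip{x_2}{\theta(t)}\le\ip{x_2}{\theta_0}$.

Suppose that $X\le\varepsilon\le\varepsilon_1$, and put $Y=\|g^q\theta\|_1$. The impulse inequality reads $P+Y\le\|g\theta_0\|_1\le\delta$. On the other hand,
$$|P|=|\ip{\Phi^q}h-\ip\Phi{h_0}|\le C(\varepsilon+\delta^{1/2}).$$
Thus $N\le Y\le C(\varepsilon+\delta^{1/2})$, and Lemma \ref{key} gives
$$c_0X^2+Y\le C\delta+C(\varepsilon+\delta^{1/2})Y .$$
For small $\varepsilon$ and $\delta_0$ we get $X^2+Y\le C\delta<\varepsilon^2$. By the continuity of $X$ this holds for all $t<T$, which proves \eqref{posest}. The last assertion follows from $\|g\theta_0\|_1\le\|x_2h_0\|_1$ and $\|x_2h\|_1\le Y+\|\Phi\|_2X$.
\end{proof}

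\section{Existence of global solutions}

Here we regularize the kernel and pass to the limit.

\begin{proof}[Proof of Theorem \ref{exist}]
\emph{Step 1. Approximation.} Replace $\Gamma(\tau)$ by $\Gamma_n(\tau)=\Gamma(\tau+1/n)$, and call the resulting objects $G_n$, $K_{A,n}$, $E_n$ and $u_n$. The new velocity is divergence free and tangent to $\partial\Pi$. All its derivatives are bounded in terms of $n$ and the $L^1$ norm of the scalar. The method of characteristics therefore gives a global solution $\theta_n$ with datum $\theta_01_{B_n(0)}$. It is transported by a measure-preserving flow, and it conserves $E_n$ and the impulse.

The truncation increases none of the quantities in the hypotheses of Theorems \ref{main}--\ref{pos}. In each case $\theta_n(t)$ is bounded in $\mathcal X$, uniformly in $n$ and $t$.

Since $|\Gamma_n'|\le|\Gamma'|$ and $0<\Gamma_n''\le\Gamma''$, formula \eqref{KA} gives $|K_{A,n}|\le4GS_A$. Moreover $0\le G_n\le G$, and $G-G_n\le2G/(n\eta^2)$ for $|x-y|\ge\eta$. By Lemma \ref{en}, $E_n\to E$ uniformly on bounded subsets of $\mathcal X$. Thus $\theta_n$ is an approximate solution whose defect tends to $0$.

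\emph{Step 2. The limit.} By \eqref{app} and the Arzel\`a--Ascoli theorem, a subsequence satisfies $\theta_n(t)\rightharpoonup\theta(t)$ in $L^2$ for every $t$. The limit is weakly continuous and bounded in $\mathcal X$. It satisfies \eqref{cas} by weak lower semicontinuity.

Consider $\iint K_{A,n}\theta_n\theta_n$. By Lemma \ref{en} and \eqref{G2}, the regions $|x-y|<\eta$ and $|x-y|>1/\eta$ contribute $O(\eta^{2s}+\eta^{2-2s})$, uniformly in $n$. In the remaining region, the kernels have a common bounded support and converge uniformly to the bounded function $K_A$. Also $\theta_n\otimes\theta_n\rightharpoonup\theta\otimes\theta$ in $L^2$. Hence $\theta$ is a global weak solution.

\emph{Step 3. The data of Theorems \ref{long} and \ref{pos}.} Fix $t$. In the case of Theorem \ref{long} we may again assume that $H\delta$ is small. The proofs in Section 4.2 apply to $\theta_n$, with $\delta+o(1)$ in place of $\delta$. They show in particular that $X_n\le\varepsilon_1$ on $[0,t]$. By Lemma \ref{cont}(i), the translations $q_n(t)$ are bounded. We pass to a convergent subsequence. The estimates for $\theta(t)$ then follow by weak lower semicontinuity.

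\emph{Step 4. The data of Theorem \ref{main}.} We have $|\nabla_xG_n|\le C|x-y|^{2s-3}$. This function of $y$ lies in $L^{p'}$ near $x$, where $p'$ is the conjugate exponent, and in $L^2$ away from $x$. So $u_n$ is uniformly bounded and converges pointwise to $u=u[\theta]$, hence strongly in $L^2_{\rm loc}$.

The functions $(\theta_n)_\pm$ are transported by $u_n$. Along a subsequence they converge weakly in $L^2$, at every time, to functions $f_\pm$ as in Definition \ref{def}. Thus $\theta$ is split.

It remains to check the energy. Extend $\theta$ oddly, and put $\psi=(-\Delta)^{-s}\theta$. Then $\partial_t\theta+\operatorname{div}(u\theta)=0$ in $\mathbb R^2$. Both $u\theta$ and $\nabla\psi$ are bounded in $L^2$. For the latter, use Plancherel's theorem, $\theta\in L^1\cap L^2$ and $1/2<s<1$. For a radial mollifier $j_\epsilon$ we therefore have
$$E(j_\epsilon*\theta(t))-E(j_\epsilon*\theta_0)=\int_0^t\!\!\int\theta\,u\cdot\nabla(j_\epsilon*j_\epsilon*\psi)\,dx\,d\tau .$$
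As $\epsilon\to0$, the right side tends to $\int_0^t\int\theta\,u\cdot\nabla\psi=0$. So the energy is conserved and $\theta$ is admissible.
\end{proof}

\section{Rotating circular pairs}

In this last section we work on the whole plane.

\begin{proof}[Proof of Theorem \ref{rot}]
By \eqref{pair} and rotation invariance, $(-\Delta)^{-s}(x_j\rho)=x_jU$ for $j=1,2$. We have $\nabla\omega_*=-x\rho$, and $U=\rho/\lambda+1$ in $B_1(0)$. Hence, in $B_1(0)$,
$$\nabla(-\Delta)^{-s}\omega_*=-xU=\lambda^{-1}\nabla\omega_*-x,\qquad\nabla\Psi=\lambda^{-1}\nabla\omega+\e_2 .$$
The velocity of $\Theta=\omega+a\omega_*$ in $B_1(0)$ is therefore
$$u=\lambda^{-1}\nabla^\perp\Theta+V,\qquad V=(1-ax_2,\ ax_1).$$
Since $\Theta$ is Lipschitz and vanishes outside $B_1(0)$, we get $u\cdot\nabla\Theta=V\cdot\nabla\Theta$ a.e.\ in $\mathbb R^2$. The flow of $V$ is $O_{at}$, and \eqref{eq} is invariant under rotations. So $\Theta\circ O_{-at}$ is a solution.

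At time $\pi/a$ it equals $(-\omega+a\omega_*)(\cdot-2\e_2/a)$. The function $y\mapsto\|\omega+\omega(\cdot-y)\|_{L^2(\mathbb R^2)}$ is continuous, and constant for $|y|\ge2$. It never vanishes, because $\omega$ has mean zero, so that all its translates have the same non-zero impulse. Call its minimum $2d_0$. The claim holds as soon as $a\|\omega_*\|_{L^2(\mathbb R^2)}\le d_0$.
\end{proof}

\end{document}
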